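\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\fg}{\mathfrak g}
\newcommand{\spr}{\mathcal B_e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title{Multiplicities of component group orbits on irreducible components of Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $e$ be a nilpotent element of a classical Lie algebra, and let $A_e$ be the component group of its centralizer. We determine the set $\Irr(\spr)$ of irreducible components of the Springer fiber as an $A_e$-set, for every $e$. Hoang showed that the stabilizers are indexed by noncrossing partitions. We give a formula of Frobenius type for the number of orbits with each stabilizer, obtained from a solution of the Yang--Baxter equation. From it we deduce Hoang's conjecture relating $\Irr(\spr)$ to Kazhdan--Lusztig left cells, and we extend that statement to nonspecial elements in classical types.
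\end{abstract}

\section{Introduction}
Let $G$ be a simple complex algebraic group with Lie algebra $\fg$ and Weyl group $W$. For a nilpotent element $e\in\fg$, the group $A_e=Z_G(e)/Z_G(e)^\circ$ permutes the set $\Irr(\spr)$ of irreducible components of the Springer fiber. The resulting permutation module is $H^{top}(\spr)$, which is known from the Springer correspondence. In general this module does not determine the action. For the partition $(4,4,2,2)$ in type C, for instance, $A_e$ has four characters, while five subgroups occur as stabilizers.

Hoang \cite{Hoang} asked which subgroups occur as stabilizers, and how many orbits have a given stabilizer. He computed the $A_e$-set for exceptional $\fg$. For types B, C and D he answered the first question, starting from the parameterization of Spaltenstein and van Leeuwen \cite{Spa,vL}: the stabilizers are certain groups $A_\cL$ indexed by even noncrossing partitions $\cL$.

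Our first result answers the second question in these types. Let $\lambda$ be the partition of $e$, let $n$ be the rank of $\fg$, and let $m_\cL(\lambda)$ be the number of orbits with stabilizer $A_\cL$. We write $[z^\mu]$ for the coefficient of $z^\mu$.

\begin{thm}[Theorem \ref{main}]\label{introA}
Fix the type and a bound on the number of rows of $\lambda$. There is an explicit Laurent polynomial $\Psi(z)$, independent of $n$ and $\lambda$, whose coefficients are linear combinations of noncrossing partitions, such that
\[
\sum_\cL m_\cL(\lambda)\,\cL=U_\lambda\,[z^{\mu(\lambda)}]\Big(\sum_j z_j\Big)^n\,\Psi(z).
\]
Here $\mu(\lambda)$ is essentially $\lambda/2$, and $U_\lambda$ merges certain adjacent blocks. For very even $\lambda$ in type D, the right side must be halved.
\end{thm}

This is an analogue of Frobenius' formula for the number of standard Young tableaux, which counts the components in type A.

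Hoang also conjectured a partial answer in terms of cells. Normalize the Springer representations $V_{e,\rho}=\Hom_{A_e}(\rho,H^{top}(\spr))$ so that a regular $e$ gives the trivial representation. Let $c_e$ be the two-sided cell whose family contains $V_{e,1}$. Let $K_e$ be the common kernel of those $\rho$ for which $V_{e,\rho}$ lies in this family, and put $\bar A(e)=A_e/K_e$. When $e$ is special, $\bar A(e)$ is Lusztig's canonical quotient. Each left cell $\sigma\subset c_e$, with cell module $[\sigma]$, then has a Lusztig subgroup $H_\sigma\subset\bar A(e)$. It is characterized by
\begin{equation}\label{Hsigma}
\mathbb C[\bar A(e)/H_\sigma]\cong\Hom_W([\sigma],H^{top}(\spr));
\end{equation}
see \cite[Section 1.3]{LO}. The conjecture in \cite[Section 1]{Hoang} states that for special $e$,
\begin{equation}\label{conj}
\Irr(\spr)/K_e\cong\bigsqcup_{\sigma\subset c_e}\bar A(e)/H_\sigma\qquad\text{as $\bar A(e)$-sets}.
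\end{equation}
Hoang verified it in exceptional types. In classical types he showed that the same subgroups occur on both sides, which settled a conjecture from \cite{LS}. Our second result gives the multiplicities and removes the assumption that $e$ is special.

\begin{thm}\label{cells}
Let $\fg$ be classical and let $e\in\fg$ be any nilpotent element. There is a bijection $O\mapsto\sigma(O)$ from the $A_e$-orbits in $\Irr(\spr)$ to the left cells whose module contains $V_{e,1}$, such that
\[
\mathbb C[O/K_e]\cong\Hom_W([\sigma(O)],H^{top}(\spr))\qquad\text{as $A_e$-modules}.
\]
\end{thm}

The total number of orbits was already known: Pietraho \cite{Pie} matched them with standard domino tableaux by relating van Leeuwen's clusters to Garfinkle's cycles. Our bijection comes from counting, and we do not show that it is the tableau bijection proposed in \cite[Section 4.2]{Hoang}. Recently Xie \cite{Xie} described the finite sets attached to affine cells, using pairs of noncrossing matchings and a Temperley--Lieb recurrence. Those sets model the total cohomology of $\spr$ and differ from $\Irr(\spr)$.

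\subsection{Corollaries}
\begin{cor}
The isomorphism \eqref{conj} holds for every special nilpotent element of every simple Lie algebra.
\end{cor}
\begin{proof}
For exceptional $\fg$ this is \cite[Section 5]{Hoang}. Let $\fg$ be classical. The special representation $V_{e,1}$ occurs in every left cell module of $c_e$. A transitive action of an abelian group is determined by its permutation module. So \eqref{conj} follows from Theorem \ref{cells} and \eqref{Hsigma}.
\end{proof}

The consequences of \eqref{conj} pointed out in \cite{Hoang} therefore hold for special $e$ in classical types. The $\bar A(e)$-set $X=\Irr(\spr)/K_e$ is isomorphic to the set of finite-dimensional simple modules of the finite W-algebra with a fixed regular integral central character \cite{LO}. The asymptotic Hecke category of $c_e$ is equivalent to $\mathrm{Coh}^{\bar A(e)}(X\times X)$ \cite{BFO}.

\subsection{Contents}
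Section 2 defines $\Psi$, states the formula, and expresses the Spaltenstein--van Leeuwen recursion through operators on noncrossing partitions. Section 3 solves the recursion by the coordinate Bethe ansatz. The operators come from the Fuss--Catalan algebras of Bisch and Jones \cite{BJ}, and our $R$-matrix is of the kind found by Di Francesco \cite{DF}.

Section 4 proves Theorem \ref{cells}. We pass from noncrossing partitions to height functions, as is customary for loop models \cite{BKW}. There the $R$-matrix becomes conjugate to a constant one, whose solution counts left cells.

\section{Noncrossing diagrams and a formula for the multiplicities}
From now on, $\fg$ is $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$. Put $\kappa=0$ in type C and $\kappa=1$ in types B and D. Call an integer \emph{good} if it is congruent to $\kappa$ modulo $2$, and \emph{bad} otherwise.

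Let $\tilde G$ be the full isometry group of the defining form, and let $\cF_e$ be the variety of complete isotropic flags stable under $e$. The group $\tilde A_e=\pi_0(Z_{\tilde G}(e))$ is an elementary abelian $2$-group. It has a basis $t_a$ indexed by the distinct positive good parts $a$ of $\lambda$ \cite[Section 6.1]{CM}.

In types B and C we have $\cF_e=\spr$. Since the center acts trivially, we may take $A_e=\tilde A_e$. In type D we take $G=SO_{2n}$, so $A_e$ consists of the even products of the $t_a$. If $\lambda$ is not very even, $\Irr(\cF_e)$ is induced from the $A_e$-set $\Irr(\spr)$, so the orbits of the two sets correspond and have the same stabilizers. If $\lambda$ is very even, both groups are trivial and $\cF_e$ has twice as many components as $\spr$. It therefore suffices to study $\cF_e$.

\subsection{Diagrams and the main formula}
Fix an even integer $k=2p$, large enough that we can pad $\lambda$ with zeros and write $\lambda=(\lambda_1,\dots,\lambda_k)$ with the following conventions.
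\begin{itemize}
\item In type C we require $\lambda_k=0$.
\item In type B we put $\lambda_1=\infty$, regard it as good, and list the actual parts from position $2$ on.
\end{itemize}
Set $t_0=t_\infty=1$. Let $J=\{2,\dots,k\}$ in type B, and $J=\{1,\dots,k\}$ otherwise.

A \emph{shape} is a weakly decreasing sequence of integers $(\lambda_j)_{j\in J}$, possibly negative, in which every bad value has even multiplicity. The bad rows split uniquely into \emph{pairs} $\{j,j+1\}$ with $\lambda_j=\lambda_{j+1}$. Define $\mu=\mu(\lambda)\in\mathbb Z^J$ by
\[
\mu_j=\frac{\lambda_j-\kappa}2\ \text{ on a good row},\qquad
(\mu_j,\mu_{j+1})=\Big(\frac{\lambda_j-\kappa-1}2,\frac{\lambda_j-\kappa+1}2\Big)\ \text{ on a pair}.
\]

\begin{defin}
A \emph{diagram} is a noncrossing partition of $\{1,\dots,k\}$ whose blocks all have even size. It is a \emph{$\lambda$-diagram} if every pair of $\lambda$ is a block, and rows with the same good value lie in the same block. For a $\lambda$-diagram $\cL$, the group $A_\cL$ is generated by the elements $t_{\lambda_i}t_{\lambda_j}$, where $i$ and $j$ are good rows in a common block.
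\end{defin}

These are the even noncrossing partitions of \cite{Hoang}, written row by row. The group $A_\cL$ determines $\cL$. Let $\mathsf M$ be the rational vector space with the diagrams as a basis. Let $m_\cL(\lambda)$ be the number of $\tilde A_e$-orbits in $\Irr(\cF_e)$ with stabilizer $A_\cL$, and put
\[
m(\lambda)=\sum_\cL m_\cL(\lambda)\,\cL\in\mathsf M .
\]

For $j,j+1\in J$, let $U_j\cL$ be obtained from $\cL$ by merging the blocks of $j$ and $j+1$. Let $\cL^j$ be obtained from $U_j\cL$ by making $\{j,j+1\}$ a block of its own. Put
\[
E_j\cL=\begin{cases}2\cL&\text{if $\{j,j+1\}$ is a block of $\cL$},\\ \cL^j&\text{otherwise}.\end{cases}
\]
The $U_j$ are commuting idempotents. Let $U_\lambda$ be the product of the $U_j$ for which $\{j,j+1\}$ is a pair or $\lambda_j=\lambda_{j+1}$ is good. Define
\[
P_j=1-U_j,\qquad Q_j=U_j-E_j,\qquad R_j(x)=P_j+xQ_j .
\]
Let $\mathsf M[z^{\pm1}]$ be the space of Laurent polynomials in the $z_j$, $j\in J$, with coefficients in $\mathsf M$. Let $s_j$ exchange $z_j$ and $z_{j+1}$. By Lemma \ref{YB} below, the operators
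\[
\bs_j=R_j(z_{j+1}/z_j)\,s_j
\]
define an action $w\mapsto\bs_w$ of the symmetric group $S_J$ on this space.

Let $\lambda^0$ be the shape for $n=0$, namely $(0,\dots,0)$ in types C and D and $(\infty,1,0,\dots,0)$ in type B. Let $r$ be its number of pairs, so $r=p-1,\,0,\,p$ in types B, C, D respectively. Put $\mu^0=\mu(\lambda^0)$ and $\cT_0=\{1,2\}\{3,4\}\cdots\{k-1,k\}$, and define
\begin{equation}\label{Psi}
\Psi=2^{-r}\sum_{w\in S_J}\sgn(w)\,\bs_w\big(z^{\mu^0}\cT_0\big),\qquad \omega=\sum_{j\in J}z_j .
\end{equation}

\begin{thm}\label{main}
For every nilpotent $e\in\fg$ with partition $\lambda$, each stabilizer in $\Irr(\cF_e)$ is $A_\cL$ for some $\lambda$-diagram $\cL$, and
\[
m(\lambda)=U_\lambda\,[z^{\mu(\lambda)}]\,\omega^n\Psi .
\]
\end{thm}

\begin{exa}\label{exD}
Take type D and $k=4$. The coefficients of the three diagrams in $\Psi$ are
\begin{gather*}
\Psi_{12|34}=\frac{(z_1-z_4)(z_2-z_3)}{z_1^2z_2z_3},\qquad
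\Psi_{14|23}=\frac{(z_1-z_2)(z_3-z_4)}{z_1^2z_2^2},\\
\Psi_{1234}=\frac{(z_1-z_2)(z_2-z_3)(z_3-z_4)}{z_1^2z_2^2z_3}.
\end{gather*}
For $\lambda=(7,5,3,1)$ we have $n=8$ and $\mu=(3,2,1,0)$. There are $140$ orbits with stabilizer $\langle t_7t_5,t_3t_1\rangle$, there are $14$ with stabilizer $\langle t_7t_1,t_5t_3\rangle$, and there are $98$ fixed components.
\end{exa}

\subsection{Removing a domino}
Let $\lambda$ be a shape. We consider the shapes $\lambda'$ obtained from it in one of three ways.
\begin{itemize}
\item[(N)] The last row of a good value $a$ is lowered to $a-2$, provided that $a-1$ does not occur in $\lambda$.
\item[(I$+$)] The last two rows of a good value $a$ are lowered to $a-1$.
\item[(I$-$)] The last two rows $j,j+1$ of a bad value $a$ are lowered to $a-1$.
\end{itemize}
Put $m(\lambda')=0$ if $\lambda'$ has a negative entry. The next proposition restates van Leeuwen's rules for clusters \cite[Section 3.3]{vL}. We include the derivation, since we need all three types.

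\begin{pro}\label{rec}
Each stabilizer in $\Irr(\cF_e)$ has the form $A_\cL$. We have $m(\lambda^0)=U_{\lambda^0}\cT_0$, and for $n\geqslant1$,
\begin{equation}\label{receq}
m(\lambda)=\sum_{(\mathrm N),\,(\mathrm I+)}U_\lambda\,m(\lambda')+\sum_{(\mathrm I-)}E_j\,m(\lambda').
\end{equation}
\end{pro}
\begin{proof}
For $n=0$ the variety is a point, and the claim is clear. Let $n\geqslant1$, and put $Z=Z_{\tilde G}(e)$. We use the following facts from \cite[II.6]{Spa} and \cite[Section 3]{vL}. The variety $\cF_e$ is equidimensional. Recording the first line $L$ of a flag decomposes it into finitely many pieces $Z\times^{Z_L}\cF_{e'}$, where $e'$ is the map induced on $L^\perp/L$. The pieces of full dimension correspond bijectively to the nonnegative shapes $\lambda'$ listed above, and $\lambda'$ is the partition of $e'$.

Put $A=\tilde A_e$, $A'=\tilde A_{e'}$ and $A_L=\pi_0(Z_L)$. It follows that
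\[
\Irr(\cF_e)=\bigsqcup_{\lambda'}A\times^{A_L}\Irr(\cF_{e'}).
\]
The reductive part of $Z$ is the product of the isometry groups of the multiplicity spaces $M_a$. These are orthogonal for good $a$ and symplectic for bad $a$. The line $L$ may be taken to come from a line in $M_a$, which is anisotropic in case (N) and isotropic otherwise. By induction, an orbit in $\Irr(\cF_{e'})$ has the form $A'/A'_{\cL'}$. We compute its contribution in each case.

\emph{Case} (N). In $Z_L$, the factor $O(M_a)$ is replaced by $O_1\times O_{\dim M_a-1}$. For a good row $i$, let $\tau_i\in A_L$ act by $-1$ on its Jordan block, with $\tau_i=1$ if $\lambda_i\in\{0,\infty\}$. These elements generate $A_L$, and $\tau_i$ maps to $t_{\lambda_i}\in A$ and to $t_{\lambda'_i}\in A'$. So $A_L\to A'$ is onto, with kernel generated by the $\tau_i\tau_j$ such that $\lambda'_i=\lambda'_j$. The preimage of $A'_{\cL'}$ is thus generated by the $\tau_i\tau_j$ with $i,j$ in a common block of $\cL'$. Its image in $A$ is $A_{U_\lambda\cL'}$, so we get one orbit with this stabilizer.

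\emph{Case} (I$+$). Here $A_L=A'\subset A$. We get one orbit, with stabilizer $A'_{\cL'}=A_{U_\lambda\cL'}$.

\emph{Case} (I$-$). Here $A_L=A\subset A'$, and we restrict the orbit to $A$.
\begin{itemize}
\item If $a-1$ occurs in the padded sequence $\lambda$, then $A=A'$. We get one orbit, with stabilizer $A_{\cL'^j}$, and $\{j,j+1\}$ is not a block of $\cL'$.
\item Otherwise $A'=A\times\langle t_{a-1}\rangle$. If $\{j,j+1\}$ is a block of $\cL'$, then $A'_{\cL'}\subset A$, and the orbit splits into two orbits with the same stabilizer. If it is not a block, then $A'_{\cL'}\not\subset A$, and we get one orbit with stabilizer $A\cap A'_{\cL'}=A_{\cL'^j}$.
\end{itemize}
In each of these situations the contribution is $E_j\cL'$.
\end{proof}

\section{An exchange relation and the multiplicities}
We show that the right side of Theorem \ref{main} satisfies the recursion and the initial condition of Proposition \ref{rec}.

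\begin{lem}\label{YB}
We have $R_j(x)R_j(x^{-1})=1$ and
\[
R_j(x)R_{j+1}(xy)R_j(y)=R_{j+1}(y)R_j(xy)R_{j+1}(x).
\]
Hence the $\bs_j$ satisfy the Coxeter relations of $S_J$.
\end{lem}
\begin{proof}
Operators whose indices differ by at least $2$ commute. The definitions also give $U_jE_j=E_jU_j=E_j$ and $E_j^2=2E_j$, and for $|i-j|=1$,
\[
E_jU_iE_j=E_j,\quad U_iE_jU_i=U_iU_j,\quad E_jE_iU_j=E_jU_i,\quad U_jE_iE_j=U_iE_j .
\]
So $P_jQ_j=Q_jP_j=0$ and $Q_j^2=U_j$, which gives the first identity. For $|i-j|=1$, expanding gives $Q_jQ_iU_j=U_iQ_jQ_i=0$, and hence $Q_jQ_iQ_j=0$. It also gives
\[
P_jQ_iP_j+Q_jP_iQ_j=U_i+U_j-3U_iU_j-E_i-E_j+U_iE_j+E_jU_i+U_jE_i+E_iU_j .
\]
This expression, call it $N$, is symmetric in $i$ and $j$. With $i=j+1$, both sides of the second identity therefore equal
\[
P_jP_i+xyN+x^2y\,Q_jQ_i+xy^2\,Q_iQ_j .
\]
The braid relation for the $\bs_j$ is the case $x=z_{j+1}/z_j$, $y=z_{j+2}/z_{j+1}$.
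\end{proof}

For $\nu\in\mathbb Z^J$ and any shape $\lambda$, put
\[
f_n(\nu)=[z^\nu]\,\omega^n\Psi,\qquad F_n(\lambda)=U_\lambda f_n(\mu(\lambda)).
\]
Write $\delta_j$ for the unit vectors, and put $s_j\cdot\nu=s_j\nu-\delta_j+\delta_{j+1}$. Since $\omega$ is symmetric, $\bs_j(\omega^n\Psi)=-\omega^n\Psi$. For $f=f_n$, this is the exchange relation
\[
f(\nu)+P_jf(s_j\nu)+Q_jf(s_j\cdot\nu)=0 .
\]
It has three consequences.
\begin{itemize}
\item[(a)] If $\nu_j=\nu_{j+1}$, then $U_jf(\nu)=f(\nu)$.
\item[(b)] For all $\nu$, we have $U_jf(\nu)+U_jf(s_j\cdot\nu)=E_jf(\nu)$.
\item[(c)] If $\nu_{j+1}=\nu_j+1$, and either $\nu_{j-1}=\nu_j$ or $\nu_{j+1}=\nu_{j+2}$, then $U_jf(\nu)=0$.
\end{itemize}
For (a), apply $P_j$ to the relation. For (b), apply $U_j$ to the relation at $s_j\cdot\nu$. In (c) we have $s_j\cdot\nu=\nu$, so by (b) the vector $U_jf(\nu)$ involves only diagrams having $\{j,j+1\}$ as a block. By (a), it involves only diagrams in which $j$ and $j+1$ share a block with $j-1$ or $j+2$. So it vanishes.

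\begin{lem}\label{step}
For every shape $\lambda$,
\[
F_{n+1}(\lambda)=\sum_{(\mathrm N),\,(\mathrm I+)}U_\lambda F_n(\lambda')+\sum_{(\mathrm I-)}E_jF_n(\lambda').
\]
\end{lem}
\begin{proof}
Put $\mu=\mu(\lambda)$ and $f=f_n$. Then $F_{n+1}(\lambda)=\sum_{i\in J}U_\lambda f(\mu-\delta_i)$. By (a), only the factors of $U_{\lambda'}$ that come from pairs affect $f(\mu(\lambda'))$.

First let $i$ be a row of good value $a$, and let $v$ be the last row of this value.
\begin{itemize}
\item If $i\leqslant v-2$, the term vanishes by (c) with $j=i$.
\item If $i=v-1$, then $\mu-\delta_i=\mu(\lambda')$ for the move (I$+$). The term is $U_\lambda F_n(\lambda')$.
\item If $i=v$ and $a-1$ occurs in $\lambda$, the term vanishes by (c) with $j=v+1$.
\item If $i=v$ and $a-1$ does not occur, then $\mu-\delta_i=\mu(\lambda')$ for the move (N). The term is $U_\lambda F_n(\lambda')$.
\end{itemize}

Next let $\{j,j+1\}$ be a pair, and put $\nu=\mu-\delta_{j+1}$. Then $\nu_j=\nu_{j+1}$ and $\mu-\delta_j=s_j\cdot\nu$. By (b), the terms $i=j$ and $i=j+1$ add up to $U_\lambda E_jf(\nu)$. The operator $E_j$ commutes with $U_\lambda$, because $U_{j\pm1}$ are not factors of $U_\lambda$. If the next two rows form a pair of the same value, this sum vanishes by (c) applied at $j+2$. Otherwise $\nu=\mu(\lambda')$ for the move (I$-$), and the sum is $E_jF_n(\lambda')$.
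\end{proof}

\begin{lem}\label{init}
We have $F_0(\lambda^0)=U_{\lambda^0}\cT_0$, and $F_0(\lambda)=0$ for all other shapes.
\end{lem}
\begin{proof}
If $\{j,j+1\}$ is a pair of $\lambda^0$, then $(\mu^0_j,\mu^0_{j+1})=(-1,0)$, and $\bs_j$ acts on $z^{\mu^0}\cT_0$ by $-1$. We may therefore drop the factor $2^{-r}$ in \eqref{Psi} and sum only over those $w$ with $w(j)<w(j+1)$ on all pairs. The entries of $\mu^0$ other than the first of a pair are $0$.

Let $i=w^{-1}(k)$, and write $w=w's_{k-1}\cdots s_i$ with $w'(k)=k$. The row $i$ is not the first of a pair, so $\mu^0_i=0$. The operator $\bs_j$ transfers the exponent of $z_j$ to $z_{j+1}$. This exponent is unchanged in the $P_j$-term and raised by one in the $Q_j$-term. Hence $\Psi$ contains no negative power of $z_k$. The terms free of $z_k$ arise from $P_{k-1}\cdots P_i\cT_0$. This vector is zero for $i<k$, because the $P_j$ commute and $P_{k-1}\cT_0=0$. So only permutations fixing $k$ contribute to the coefficient of $z_k^0$.

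Suppose that $F_0(\lambda)\neq0$. Then $\mu_k\geqslant0$. This implies $\lambda_k\geqslant0$, unless the type is C and $(\mu_{k-1},\mu_k)=(-1,0)$. But in type C, the same factorization shows that a permutation fixing $k$ produces no negative power of $z_{k-1}$. So $\lambda$ is nonnegative. It has the same size as $\lambda^0$, since $\Psi$ is homogeneous. Hence $\lambda=\lambda^0$.

It remains to compute $F_0(\lambda^0)$. In types B and D, a permutation $w$ contributing to $z^{\mu^0}$ fixes $k$. If $w^{-1}(k-1)<k-1$, this row is not the first of a pair, so the exponent of $z_{k-1}$ is at least $0$ and cannot be $-1$. Thus $w$ also fixes $k-1$. Repeating the argument on the earlier pairs gives $w=1$.

In type C, apply the factorization successively to $k,k-1,\dots$. It shows that the constant term of $\bs_w\cT_0$ is a product of operators $P_j$ applied to $\cT_0$, and the product is nonempty if $w\neq1$. Since $U_{\lambda^0}$ is the product of all the $U_j$, again only $w=1$ contributes.
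\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If a shape has a negative entry, so does every shape obtained from it by a move. By Lemmas \ref{step} and \ref{init}, $F_n$ vanishes on such shapes for all $n$. These lemmas and Proposition \ref{rec} now give $F_n(\lambda)=m(\lambda)$ by induction on $n$.
\end{proof}

\begin{cor}
Fix the type, the integer $k$, the positions of the pairs, and the diagram $\cL$. Then $m_\cL(\lambda)$ equals $n!/\prod_{j\in J}(\mu_j+k)!$ times a fixed polynomial in $\mu$.
\end{cor}
\begin{proof}
By (a), we may replace $U_\lambda$ by the product of the $U_j$ over the pairs. Along a reduced word, each exponent starts at $-1$ or $0$ and drops by one at most $k-1$ times. So every monomial $z^\nu$ in $\Psi$ has $\nu_j\geqslant-k$. Its contribution $n!/\prod_j(\mu_j-\nu_j)!$ has the stated form.
\end{proof}

\section{Applications to left cells}
In type A, and for very even $\lambda$ in type D, the group $A_e$ acts trivially and $V_{e,1}$ is alone in its family. The number of components and the number of left cells both equal $\dim V_{e,1}$, so Theorem \ref{cells} holds. We exclude these cases from now on.

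\subsection{Symbols and cell modules}
A \emph{path} is a sequence $\eps\in\{\pm1\}^k$ with sum zero. Its \emph{heights} are $h_j=\eps_1+\dots+\eps_j$ for $0\leqslant j\leqslant k$. We call it \emph{normalized} if $\eps_1=+1$ in type B and $\eps_k=-1$ in type C; in type D there is no condition. Put
\[
\gamma_j(\eps)=\#\{i<j:\eps_i\neq\eps_j\}.
\]
Counting pairs of indices with opposite signs gives
\begin{equation}\label{gsum}
\gamma_1+\dots+\gamma_j=(j^2-h_j^2)/4 .
\end{equation}
Since $\gamma_1=0$, we may regard $\gamma(\eps)$ as an element of $\mathbb Z^J$.

A path \emph{orients} a diagram if $(-1)^i\eps_i$ is constant on every block. Consecutive elements of a block have opposite parity, so this means that the signs alternate along each block. A \emph{matching} is a diagram whose blocks all have size two.

Let $\eps^0=(+,-,\dots,+,-)$ and $y^0=\mu^0-\gamma(\eps^0)$. Explicitly,
\[
y^0=\begin{cases}(-1,-2,-2,\dots,-p,-p)&\text{in type B},\\
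(0,-1,-1,\dots,1-p,1-p,-p)&\text{in type C},\\
(-1,-1,-2,-2,\dots,-p,-p)&\text{in type D}.\end{cases}
\]
For $y\in\mathbb Z^J$ and a normalized path $\eps$, let $y_\pm$ be the subsequences of $y$ on which $\eps=\pm1$. Define $y^0_\pm$ in the same way, using $\eps^0$. In type C we always assume that $y_k=-p$.

Suppose that $\alpha=y_+-y^0_+$ and $\beta=y_--y^0_-$ are partitions of total size $n$, distinct in type D. Let $V(y,\eps)$ be the irreducible representation of $W$ labeled by $(\beta,\alpha)$, $(\alpha,\beta)$ or $\{\alpha,\beta\}$ in types B, C, D respectively. Its Lusztig symbol has rows $y_+$ and $y_-$, up to a common shift and with $y_k$ omitted in type C. We use two known results, stated in this notation.

\medskip\noindent\textbf{(S) The Springer correspondence} (\cite{Lu84}, \cite[Section 13.3]{Car}). For a character $\rho$ of $\tilde A_e$, let $I_\rho$ be the set of good rows $j$ with $\rho(t_{\lambda_j})=-1$. Put $\eps_j=(-1)^j$ on $I_\rho$ and $\eps_j=(-1)^{j-1}$ on the other good rows. On each pair choose opposite signs, in either order. Then $V_{e,\rho}\neq0$ exactly when $\eps$ has sum zero, and in that case
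\[
V_{e,\rho}=V(\mu(\lambda)-\gamma(\eps),\eps).
\]
In type D, $\rho$ is understood to be restricted to $A_e$.

To compare with the usual statement, note that the numbers $\mu_j-j$ are, up to a shift, the entries of the symbol of the nilpotent orbit. The rows of a given good value form one of its intervals. Adding $\#\{i<j:\eps_i=\eps_j\}=j-1-\gamma_j$ to the $j$-th entry gives the symbol of the representation.

\medskip\noindent\textbf{(C) Families and left cells} (\cite{Lu86}, \cite[Chapter 22]{Lu03}; see also \cite{LM}). The representations $V(y,\eps)$ and $V(y',\eps')$ lie in the same family exactly when $y'$ is a rearrangement of $y$. Let $y$ be the weakly decreasing arrangement. Call a matching \emph{adapted} if it has the block $\{j,j+1\}$ whenever $y_j=y_{j+1}$. The left cell modules in the family are the modules $C_\cT$, for $\cT$ adapted. Here $C_\cT$ is the sum of the distinct $V(y,\eps)$ for which $\eps$ is normalized and orients $\cT$.

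In types B and C, the usual statement has one unmatched entry of the symbol. We have matched it with the extra index, $1$ or $k$ respectively.

\medskip
Let $\eps^\lambda$ be the path with signs $(-1)^{j-1}$ on the good rows and $(+,-)$ on every pair. It orients every $\lambda$-diagram. Its heights are $0$ or $1$, except in the middle of a pair, where they are $1$ or $2$. Its \emph{segments} are the sets $\{a+1,\dots,b\}$, where $a<b$ are consecutive zeros of the height. Each pair lies in a single segment. Put $y^\lambda=\mu(\lambda)-\gamma(\eps^\lambda)$, so that $V_{e,1}=V(y^\lambda,\eps^\lambda)$.

\begin{lem}\label{family}
The sequence $y^\lambda$ is weakly decreasing. The representation $V_{e,\rho}$ lies in the family of $V_{e,1}$ if and only if $I_\rho$ is the set of good rows in a union $I$ of segments. In that case $V_{e,\rho}=V(y^\lambda,\eps^I)$, where $\eps^I$ is $\eps^\lambda$ with the signs on $I$ reversed. These $\rho$ give exactly the characters of $\bar A(e)$.
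\end{lem}
\begin{proof}
We have $y^\lambda_j-y^\lambda_{j+1}=(\mu_j-\mu_{j+1})+(\gamma_{j+1}-\gamma_j)$. The second term is $0$ if $\eps_j=\eps_{j+1}$, and $1+\eps_jh_{j-1}$ otherwise. On a pair, the first term is $-1$ and the second is at least $1$. Elsewhere the first term is nonnegative. The second is then negative only if $h_{j-1}=2$ and $(\eps_j,\eps_{j+1})=(-,+)$, in which case it equals $-1$. But then $j$ ends a pair and $j+1$ begins one, so $\mu_j>\mu_{j+1}$. This proves the first claim.

Suppose that $V_{e,\rho}\neq0$. Choose $\eps$ in (S) so that the first step of every pair moves the height away from zero. Then $|h_j(\eps)|\geqslant h_j(\eps^\lambda)$ for all $j$. By \eqref{gsum}, the partial sums of $\mu-\gamma(\eps)$ are at least those of $y^\lambda$. The partial sums of a rearrangement of $y^\lambda$ are at most those of $y^\lambda$. So if $V_{e,\rho}$ lies in the family, then $|h_j(\eps)|=h_j(\eps^\lambda)$ for all $j$. This says that $\eps=\eps^I$ for a union $I$ of segments.

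Conversely, $\eps^I$ is a path with $\gamma(\eps^I)=\gamma(\eps^\lambda)$, by \eqref{gsum}. So (S) gives $V_{e,\rho}=V(y^\lambda,\eps^I)$. Finally, these $\rho$ form a group, so they are all the characters trivial on their common kernel.
\end{proof}

\subsection{Height functions and a constant $R$-matrix}
Call the integers $0,\dots,k$ \emph{gaps}, and picture the gap $j$ between the points $j$ and $j+1$. Draw the blocks of a diagram $\cL$ as disjoint connected sets in the upper half-plane. Two gaps $a<b$ are \emph{equivalent} if they border the same region, that is, if $\{a+1,\dots,b\}$ is a union of blocks. This relation, the Kreweras complement, determines $\cL$.

Passing from $\cL$ to $U_j\cL$ removes the gap $j$ from its class. Passing on to $\cL^j$ also unites the classes of $j-1$ and $j+1$. If $\eps$ orients $\cL$, equivalent gaps have the same height. Let $\pi(\cL,\eps)$ be the restriction of the relation to the gaps of height zero.

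Let $\mathsf H$ be the vector space with basis $[\eps,\pi]$, where $\eps$ is a path and $\pi$ is an equivalence relation on its gaps of height zero. Define $\Theta:\mathsf M\to\mathsf H$ by
\[
\Theta(\cL)=\sum_{\eps\text{ orients }\cL}[\eps,\pi(\cL,\eps)] .
\]
We let $U_j$ and $E_j$ act on $q=[\eps,\pi]$ as follows. If $\eps_j=\eps_{j+1}$, both act by zero. Otherwise put $U_jq=q'$ and $E_jq=q''+\bar q$, where:
\begin{itemize}
\item $q'$ is $q$ with the gap $j$ made a class of its own, if $h_j=0$, and $q'=q$ otherwise;
\item $q''$ is $q'$ with the classes of $j-1$ and $j+1$ united, if $h_{j-1}=0$, and $q''=q'$ otherwise;
\item $\bar q$ has the path $s_j\eps$ and the same relation as $q''$ away from $j$, and the gap $j$ is a class of its own if its new height is zero.
\end{itemize}
The formula defining $\bs_j$ now makes sense on $\mathsf H[z^{\pm1}]$. On both $\mathsf M[z^{\pm1}]$ and $\mathsf H[z^{\pm1}]$, we also put
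\[
\bt_j=(1-E_j)s_j=R_j(1)s_j .
\]
Let $D$ be the operator on $\mathsf H[z^{\pm1}]$ that multiplies $[\eps,\pi]$ by $z^{\gamma(\eps)}$.

\begin{lem}\label{gauge}
The map $\Theta$ commutes with $U_j$ and $E_j$. On $\mathsf H[z^{\pm1}]$ we have $\bs_jD=D\bt_j$.
\end{lem}
\begin{proof}
The orientations of $U_j\cL$ are the orientations of $\cL$ with $\eps_j\neq\eps_{j+1}$. As $\eps$ runs over them, $\eps$ and $s_j\eps$ together run over the orientations of $\cL^j$. They do so twice if $\{j,j+1\}$ is a block of $\cL$, and once otherwise. With the description of the gap relations above, this proves the first claim.

It suffices to check the second claim on $q=[\eps,\pi]$. If $\eps_j=\eps_{j+1}$, then $\gamma_j=\gamma_{j+1}$ and both sides give $z^{\gamma(\eps)}q$.

Otherwise, let $a$ and $b$ be the numbers of $i<j$ with $\eps_i\neq\eps_j$ and $\eps_i=\eps_j$ respectively. Then $(\gamma_j,\gamma_{j+1})$ equals $(a,b+1)$ for $\eps$ and $(b,a+1)$ for $s_j\eps$. The other entries of $\gamma$ agree for the two paths. Put $x=z_{j+1}/z_j$ and $d=b-a=\eps_jh_{j-1}$. Then
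\begin{align*}
\bs_jDq&=z^{\gamma(\eps)}\big(x^{-d-1}(q-q')+x^{-d}(q'-q'')-x^{-d}\bar q\big),\\
D\bt_jq&=z^{\gamma(\eps)}\big((q-q')+(q'-q'')-x^{-d}\bar q\big).
\end{align*}
If $q\neq q'$, then $h_j=0$, so $d=-1$. If $q'\neq q''$, then $h_{j-1}=0$, so $d=0$. Hence the two expressions agree.
\end{proof}

By Lemma \ref{YB} with $x=y=1$, the $\bt_j$ define an action of $S_J$ on $\mathsf M[z^{\pm1}]$. Put
\[
\Phi=2^{-r}\sum_{w\in S_J}\sgn(w)\,\bt_w\big(z^{y^0}\cT_0\big).
\]
Each $E_j$ preserves the span of the matchings, so $\Phi$ involves only matchings. Every orientation $\eps$ of $\cT_0$ has $\gamma(\eps)=\gamma(\eps^0)$. Thus $\Theta(z^{\mu^0}\cT_0)=D\Theta(z^{y^0}\cT_0)$, and Lemma \ref{gauge} gives
\begin{equation}\label{compare}
\Theta\Psi=D\,\Theta\Phi .
\end{equation}

\begin{pro}\label{count}
Let $y=y^\lambda$. For an adapted matching $\cT$, let $n_\cT$ be the number of left cells with module $C_\cT$. Then
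\[
[z^y]\,\omega^n\Phi=\sum_{\cT\text{ adapted}}n_\cT\,\cT .
\]
\end{pro}
\begin{proof}
Write the left side as $g=\sum g_\cT\cT$. If $y_j=y_{j+1}$, the relation $\bt_j\Phi=-\Phi$ gives $2g=E_jg$. So only adapted matchings occur in $g$.

Let $\eps$ be a normalized path with opposite signs on equal entries of $y$. We claim that
\begin{equation}\label{dim}
\sum_{\cT:\ \eps\text{ orients }\cT}g_\cT=\dim V(y,\eps).
\end{equation}
To see this, apply $\Theta$ and forget the relations $\pi$. The operator $-\bt_j$ then sends $z^\nu[\eta]$ to $-z^{s_j\nu}[\eta]$ if $\eta_j=\eta_{j+1}$, and to $z^{s_j\nu}[s_j\eta]$ otherwise.

Consider an orientation $\eta$ of $\cT_0$, with $\eta_1=+1$ in type B. It contributes $2^{-r}$ times a product of two alternants to the coefficient of $[\eps]$. The first alternant is in the variables $z_+$ on which $\eps=+1$, and its exponents are the entries of $y^0$ on which $\eta=+1$. The second is defined likewise for the sign $-1$.

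In types B and D there are $2^r$ such $\eta$, and all give the exponents $y^0_+$ and $y^0_-$. In type C the product vanishes unless $\eta=\pm\eps^0$. For $\eta=-\eps^0$, every exponent of $z_k$ exceeds $-p=y_k$, so this term does not contribute. In all types, the left side of \eqref{dim} is therefore
\[
[z^y]\ \omega^n\det\big(z_{+,i}^{\,y^0_{+,j}}\big)\det\big(z_{-,i}^{\,y^0_{-,j}}\big).
\]
By Frobenius' formula, this is $\binom n{|\alpha|}$ times the product of the numbers of standard tableaux of shapes $\alpha$ and $\beta$. That is $\dim V(y,\eps)$, which proves \eqref{dim}.

The left cell modules add up to the regular representation of $W$. By (C), the numbers $n_\cT$ therefore also satisfy \eqref{dim}. It remains to see that this system has only one solution. Let $\eps^\cT$ be the normalized path with sign $+1$ at the left end of every block of $\cT$. It determines $\cT$, and its heights dominate those of every orientation of $\cT$. So the equations for the paths $\eps^\cT$ form a unitriangular system.
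\end{proof}

\subsection{Orbits and left cells}
\begin{proof}[Proof of Theorem \ref{cells}]
Write $\eps=\eps^\lambda$ and $\mu=\mu(\lambda)$. Let $\Theta_\eps$ be the part of $\Theta$ supported on the path $\eps$. If $\{j,j+1\}$ is a pair, then $\eps_j\neq\eps_{j+1}$ and $h_j\neq0$, so $\Theta_\eps U_j=\Theta_\eps$. The other factors of $U_\lambda$ fix $f_n(\mu)$. By Theorem \ref{main} and \eqref{compare},
\[
\Theta_\eps\,m(\lambda)=\Theta_\eps\,[z^\mu]\,\omega^n\Psi=\Theta_\eps\,[z^{y^\lambda}]\,\omega^n\Phi .
\]
Proposition \ref{count} turns this into
\[
\sum_\cL m_\cL(\lambda)\,[\eps,\pi(\cL,\eps)]=\sum_{\cT:\ \eps\text{ orients }\cT}n_\cT\,[\eps,\pi(\cT,\eps)] .
\]
The left side counts orbits. By (C), the right side counts the left cells whose module contains $V_{e,1}$. So there is a bijection $O\mapsto\sigma$ with the following property: if $O$ has stabilizer $A_\cL$ and $[\sigma]=C_\cT$, then $\pi(\cL,\eps)=\pi(\cT,\eps)$.

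Fix such $O$ and $\sigma$. Apply to $\cL$ and to $\cT$ the merging operation at every gap of nonzero height. The two resulting diagrams have the same gap relation, so they coincide. Hence a union of segments is a union of blocks of $\cL$ if and only if it is a union of blocks of $\cT$.

Both modules in the theorem are multiplicity-free sums of characters of $\bar A(e)$. Let $\rho$ be such a character, and let $I$ be a union of segments attached to it by Lemma \ref{family}. Then
\begin{align*}
\rho\text{ occurs in }\mathbb C[O/K_e]
&\iff\rho\text{ is trivial on }A_\cL\\
&\iff I\text{ is a union of blocks of }\cL\\
&\iff I\text{ is a union of blocks of }\cT\\
&\iff\eps^I\text{ orients }\cT\\
&\iff V_{e,\rho}\text{ occurs in }[\sigma].
\end{align*}
The last condition says that $\rho$ occurs in $\Hom_W([\sigma],H^{top}(\spr))$. So the two modules are isomorphic.
\end{proof}

\begin{exa}
For $\lambda=(4,4,2,2)$ in type C, the group $K_e$ is trivial. The stabilizers
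\[
A_e,\qquad\langle t_2\rangle,\qquad\langle t_4\rangle,\qquad\langle t_4t_2\rangle,\qquad\{1\}
\]
occur for $25$, $20$, $5$, $5$ and $25$ orbits respectively. These are the numbers of left cells carrying each of the five cell modules in the family.

The nonspecial partition $(4,3,3,2)$ gives the same family. Its Springer representation $V_{e,1}$ occurs in two of the five modules, which are carried by $25$ and $5$ left cells. Accordingly, its Springer fiber has $25$ fixed components and $5$ orbits of size two.

In Example \ref{exD}, the orbits counted by $14$ and $98$ have the same image modulo $K_e$. Theorem \ref{cells} sees only their total $112$, and Theorem \ref{main} separates them.
\end{exa}

\end{document}
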